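\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\pa}{\partial}

\title{Hyperbolicity of alternating links on compressible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams et al.\ showed that prime, fully alternating links in thickened surfaces are hyperbolic. Howie and Purcell extended this to surfaces in other 3-manifolds when $1/r_++1/r_-<1/2$, where $r_\pm$ is the least number of times that a compressing curve on the given side crosses the projection. We give necessary and sufficient conditions for hyperbolicity on the whole range $1/r_++1/r_-\le 1/2$. When $r_\pm\ge4$ the complementary regions need not be disks, so we characterize the hyperbolic weakly generalized alternating links. When the surface is incompressible to one side, no lower bound is needed on the other. New obstructions appear in the case of equality, even for knots on Heegaard surfaces in $S^3$. Outside this range the criteria fail, as the unknot shows.
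\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be a link in a compact, connected, orientable 3-manifold $Y$, with exterior $X=Y\setminus\mathring N(L)$. We call $L$ \emph{hyperbolic} if $X$, with its torus boundary components deleted, has a complete hyperbolic metric of finite volume with totally geodesic boundary. Menasco~\cite{menasco} determined which alternating links in $S^3$ are hyperbolic. Adams, Albors-Riera, Haddock, Li, Nishida, Reinoso and Wang~\cite{small} proved that every prime, fully alternating link in a thickened closed orientable surface of positive genus is hyperbolic. Howie and Purcell~\cite{HP} allowed the projection surface to be compressible, provided that compressing curves cross the projection often enough. In this paper we settle the borderline cases, replace these sufficient conditions by exact ones, and show that the resulting range cannot be enlarged.

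Throughout, $F$ is a closed orientable surface in the interior of $Y$, possibly disconnected, with no sphere components. Each component has a chosen positive side. The link $L$ lies in a neighborhood of $F$ and has projection $P\subset F$. We assume that every component of $F$ meets $P$ and that every component of $L$ has a crossing. The components of $F\setminus P$ are called \emph{regions}.

\begin{definition}
The projection $P$ is \emph{alternating} if the regions have a checkerboard coloring such that, at every crossing, the overstrand sweeps out the black regions when turned counterclockwise. It is \emph{fully alternating} if all regions are also disks. (In that case the coloring exists as soon as overcrossings and undercrossings alternate along $L$.) It is \emph{obviously prime} if each disk in $F$ whose boundary crosses $P$ exactly twice meets $P$ in a single arc without crossings.
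\end{definition}

Let $M$ be $Y$ cut open along $F$. Let $r_+$ be the least number of points in which $P$ is crossed by the boundary of a compressing disk in $M$ on the positive side of $F$, with $r_+=\infty$ if there is no such disk. Define $r_-$ in the same way. For alternating $P$, these numbers are even or infinite.

\begin{definition}
The exterior $E=Y\setminus\mathring N(P)$ of the graph $P$ is \emph{simple} if
\begin{enumerate}[label=(\roman*)]
\item $E$ is irreducible and $\pa Y$ is incompressible in $E$, and
\item every incompressible torus in $E$, and every incompressible annulus in $E$ with boundary on $\pa Y$, is parallel into $\pa Y$.
\end{enumerate}
\end{definition}

If $P$ is fully alternating, then $E$ is $M$ with 1-handles attached, so $E$ is simple exactly when $M$ has properties (i) and (ii). This holds for a Heegaard surface of a closed manifold, and for the middle surface of a thickened surface.

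To state the remaining conditions we use Menasco's bubbles. Place a small ball at each crossing. Let the two strands run over its upper and lower hemispheres, and let the rest of $L$ lie in $F$. The \emph{axis} of the bubble is the vertical arc joining the two strands. Replacing the equatorial disks in $F$ by the upper or lower hemispheres gives surfaces $F_+$ and $F_-$, and we regard $\pa M$ as $F_+\sqcup F_-\sqcup\pa Y$.

A surface $\Sigma$ is in \emph{standard position} if it is transverse to $F_\pm$ and meets the bubbles in saddles. Here a \emph{saddle} is a disk that separates the two strands, meets the axis once, and meets each hemisphere in two arcs, one on each side of the strand. These four arcs are its \emph{corners}. The components of $\Sigma\cap F_\pm$ are the \emph{curves} of $\Sigma$, and the components of $\Sigma\cap M$ are its \emph{pieces}. A curve is \emph{trivial} if it bounds a disk in $F_\pm$.

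\begin{definition}
A \emph{woven torus} is a torus in $X$, in standard position, each of whose pieces is a compressing disk for $F_+$ or $F_-$ with exactly four corners.
\end{definition}

\begin{theorem}\label{thm:four}
Let $P$ be obviously prime and alternating, with $r_+\ge4$ and $r_-\ge4$. Then $L$ is hyperbolic if and only if $E$ is simple and there is no woven torus.
\end{theorem}

A woven torus can pass through a crossing only if all four edges there are crossed by compressing curves that meet $P$ four times. The curves must compress to the positive side for the two edges of the understrand, and to the negative side for the other two. In a thickened surface there are no compressing curves, and we recover the main theorem of~\cite{small}, where it is also shown that a prime link has an obviously prime reduced projection.

Our second result allows compressing curves that cross $P$ only twice.

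\begin{definition}\label{def:chain}
Let $P$ be obviously prime and fully alternating. A \emph{short curve} is the boundary of a compressing disk on the positive side that crosses $P$ exactly twice.
\begin{enumerate}[label=(\roman*)]
\item A \emph{sleeve} is an annulus in $F$ that is bounded by short curves and contains at least two crossings, such that some arc of $L$ runs from one boundary circle to the other through exactly one crossing, where it is the understrand.
\item Two edges of $P$ are \emph{equivalent} if they are equal or are crossed by a common short curve. The graph $G$ has a vertex for each equivalence class. For each crossing, it has an edge joining the classes of the two edges of the understrand.
\item A \emph{chained surface} is a torus in $X$, or an annulus in $X$ with boundary on $\pa Y$, in standard position with at least one saddle and no trivial curves. We require that each curve on $F_+$ bound a disk piece with two corners, and that each other piece be an annulus that is not parallel into $F_-\setminus L$.
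\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:two}
Let $F$ be connected, and let $P$ be obviously prime and fully alternating, with $r_-=\infty$. Then $L$ is hyperbolic if and only if $E$ is simple, there is no sleeve, and every chained surface is parallel to a component of $\pa N(L)$.

The last condition holds whenever $G$ is a forest. If the negative side of $F$ is a collar of a component of $\pa Y$, it can be replaced by the condition that $G$ is a forest.
\end{theorem}

\begin{corollary}\label{cor:handlebody}
Let $L$ have an obviously prime, fully alternating projection to a boundary-parallel surface in a handlebody, with the positive side facing inward. Then $L$ is hyperbolic if and only if there is no sleeve and $G$ is a forest.
\end{corollary}

For fully alternating projections to a connected surface, Theorems~\ref{thm:four} and~\ref{thm:two} cover, up to exchanging sides, exactly the pairs with
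\[
\frac1{r_+}+\frac1{r_-}\le\frac12 .
\]
One might hope that woven tori do not occur for knots in $S^3$, or that Theorem~\ref{thm:two} remains true when $r_-$ is finite but large. Both statements are false.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $K_1$ be a prime alternating knot with $n\ge3$ crossings. Some satellite knot with companion $K_1$ has an obviously prime, fully alternating projection with $r_+=r_-=4$ to a Heegaard surface of genus $n$ in $S^3$.
\item For every integer $k$, the unknot has an obviously prime, fully alternating projection to a Heegaard torus in $S^3$ such that $r_+=2$, $r_-\ge k$, there is no sleeve, and $G$ is a forest.
\end{enumerate}
\end{theorem}

We use Thurston's theorem~\cite{thurston} that $L$ is hyperbolic if and only if $X$ is irreducible, $\pa X$ is incompressible, and every incompressible torus or annulus in $X$ is boundary-parallel. In Section~\ref{sec:curves} we reduce essential tori, and essential annuli with boundary on $\pa Y$, to woven tori and chained surfaces. In Section~\ref{sec:woven} we show that woven tori are essential. Section~\ref{sec:annuli} eliminates the remaining annuli, and Section~\ref{sec:prime} decides when $L$ is prime. We finish the proofs of Theorems~\ref{thm:four} and~\ref{thm:two} in Section~\ref{sec:necessity}, and prove Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

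The closest earlier work is that of Howie and Purcell~\cite{HP}. Apart from their standing assumptions on $Y$ and $M$, the projections in Theorem~\ref{thm:four} are their \emph{weakly generalized alternating} projections to surfaces of positive genus. They prove hyperbolicity when the regions are disks, $M$ has no essential tori and no essential annuli with boundary on $\pa Y$, and each component of $F$ has $r_+>4$ or $r_->4$ \cite[Theorem~4.2]{HP}. They also analyze knots on tori in $S^3$, and show that a knot as in Theorem~\ref{thm:sharp}(a) cannot occur on a Heegaard torus. Purcell and Su~\cite{PS} treat nonorientable surfaces whose compressing curves cross the projection more than four times, and Adams and Chen~\cite{AC} treat surfaces with boundary. We do not consider those two settings. Primeness of weakly generalized alternating links is due to Howie~\cite{howiethesis} in $S^3$, and to Purcell and Tsvietkova~\cite{PT} in general.

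Several of our tools are borrowed. The removal of trivial curves is Menasco's meridian argument~\cite{menasco}, which is carried over to higher genus in~\cite{adams,small,hayashi,lin}. Combinatorial area is used as in~\cite{HP,lackenby}, except that we also allow the degenerate angles $0$ and $\pi$. The square complex of Section~\ref{sec:woven} is a version of the Dehn complex, whose nonpositive curvature for classical alternating links goes back to Weinbaum~\cite{weinbaum}; see also~\cite[Chapter~II.5]{BH}.

\section{Eliminating trivial intersection curves}\label{sec:curves}

Until Section~\ref{sec:examples}, the projection $P$ is obviously prime and alternating, and we are in one of the following cases:
\begin{enumerate}
\item[(A)] $r_+\ge4$ and $r_-\ge4$.
\item[(B)] $F$ is connected, $P$ is fully alternating, and $r_-=\infty$.
\end{enumerate}

We allow a surface in standard position to be punctured by $L$ outside the bubbles. A puncture lies on one curve in $F_+$ and one in $F_-$, and we count it as a corner of both. After projection to $F$, the corners of a curve correspond to its intersections with $P$, so there is an even number of them. A saddle corner on $F_+$ crosses an edge of the understrand, and a saddle corner on $F_-$ crosses an edge of the overstrand. We use three elementary facts.
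\begin{enumerate}[label=(F\arabic*)]
\item A simple closed curve in a region that bounds a disk in $F$ bounds it in the region. Otherwise the disk contains a crossing, and pushing its boundary inward across an edge contradicts obvious primeness.
\item The black regions, joined by a half-twisted band in each bubble, form a surface $B$ with boundary $L$. The white regions form another such surface $W$. Hence every properly embedded surface in $Y$ that is transverse to $L$ has an even number of punctures.
\item If two consecutive corners of a curve are saddle corners, then the strand in the hemisphere lies to the left of the curve at one and to the right at the other. Indeed, the curve passes from black to white at one and from white to black at the other.
\end{enumerate}

We consider five kinds of \emph{essential} surface:
\begin{itemize}
\item a sphere in $X$ that bounds no ball in $X$;
\item a compressing disk for $\pa Y$ in $X$;
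\item an incompressible torus in $X$ that is not boundary-parallel;
\item an incompressible annulus in $X$, with boundary on $\pa Y$, that is not boundary-parallel;
\item a twice-punctured sphere that bounds no ball meeting $L$ in an unknotted arc.
\end{itemize}
The link is \emph{prime} if there is no surface of the last kind.

Any such surface can be put in standard position. Make it transverse to the axes, with no puncture at their ends, and expand thin neighborhoods of the axes to fill the bubbles. This gives one saddle for each intersection with an axis. Let $s$ be the number of saddles and $i$ the number of curves. We call $\Sigma$ \emph{minimal} if $(s,i)$ is lexicographically least among all essential surfaces of its kind in standard position. For every kind but the first, the word minimal includes the assumption that $X$ is irreducible.

\begin{lemma}\label{lem:move}
Let $\Sigma$ be minimal. Let $\tau$ be an arc in a hemisphere that joins two different corners, crosses $L$ at most once, and has interior disjoint from $\Sigma$. Suppose that $\tau$ and an arc in $\Sigma$ together bound a disk $D\subset M$ whose interior misses $\Sigma\cup\pa M$. Then $\tau$ crosses $L$, the surface $\Sigma$ is a torus, and $L$ is not prime.
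\end{lemma}

Note that $D$ exists whenever $\tau$ and an arc of a curve bound a disk in $F_\pm$ whose interior misses $\Sigma$, since we can push that disk into $M$.

\begin{proof}
If $\tau$ misses $L$, its ends lie on consecutive saddles. Enlarge $D$ between these saddles until it reaches the axis. Pushing $\Sigma$ across the enlarged disk removes two intersections with the axis, contradicting minimality.

So $\tau$ crosses $L$, say at the pole, and both of its ends lie on the saddle $\sigma$ nearest to that strand. Enlarge $D$ by the vertical disk between $\tau$ and $\sigma$, which contains the segment of the axis from $\sigma$ to the pole. The result is a once-punctured disk with boundary on $\Sigma$. Surgery along it creates two punctures and removes one intersection with the axes.

Every simple closed curve on a sphere, disk or annulus separates, so (F2) excludes those three kinds. If $\Sigma$ is a twice-punctured sphere, then by (F2) the surgery gives two twice-punctured spheres. By minimality, both meet $X$ in boundary-parallel annuli. The annulus $\Sigma\cap X$ is obtained by joining these end to end, so it is boundary-parallel too, a contradiction.

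Thus $\Sigma$ is a torus, and the surgery gives a twice-punctured sphere. If this sphere bounded a ball meeting $L$ in an unknotted arc, then $\Sigma$ would bound a solid torus in $X$ or a regular neighborhood of a component of $L$. Hence $L$ is not prime.
\end{proof}

Call a saddle corner of a trivial curve \emph{inward} if, on moving from it toward the strand in its hemisphere, we enter the disk bounded by the curve. Otherwise call it \emph{outward}.

\begin{lemma}\label{lem:trivial}
Let $\Sigma$ be minimal.
\begin{enumerate}[label=(\roman*)]
\item No disk in $F$ with interior disjoint from $P$ is bounded by a curve, or by an arc of a curve together with an arc in the interior of an edge. Every trivial curve has at least four corners.
\item Assume that $L$ is prime if $\Sigma$ is a torus. Then a trivial curve that is innermost on $F_\pm$ has no inward corner. If $\Sigma$ has no punctures, it has no trivial curves.
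\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry we work on $F_+$. Take a smallest such disk $\Delta$, so that its interior meets no curve. There are four possibilities.

Suppose $\pa\Delta$ is a curve. If $\Sigma$ is an unpunctured sphere, surgery along $\Delta$ gives two spheres, one of which is essential. Otherwise $\pa\Delta$ bounds an unpunctured disk in $\Sigma$, by incompressibility or (F2), and we can isotope that disk to $\Delta$. Either way, pushing off $F$ reduces $(s,i)$.

If the arc of the curve joins two saddle corners, we contradict Lemma~\ref{lem:move}.

If it joins two punctures, then $\Delta$ is a boundary-compressing disk for the annulus $\Sigma\cap X$. This annulus is incompressible by (F2), and $X$ is irreducible, so the annulus is boundary-parallel, a contradiction.

If it joins a puncture to a saddle corner, then the saddle is the lowest in its bubble. Enlarge $\Delta$ beneath the saddle, along the understrand, until it reaches the axis. Pushing $\Sigma$ across this disk slides the puncture past the lower pole and reduces $s$.

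This proves the first statement. The second follows from it, by (F1) and obvious primeness.

(ii) Starting at an inward corner, travel across the hemisphere toward the strand, and past it if necessary, until we meet $\Sigma$ again. This traces an arc $\tau$ in the innermost disk, and either half of that disk contradicts Lemma~\ref{lem:move}. If there are no punctures, then (i) and (F3) show that every trivial curve has an inward corner.
\end{proof}

We now assign weights to corners. A puncture has weight $1$ on each of its two curves. In case (A), every saddle corner has weight $\frac12$. In case (B), saddle corners have weight $1$ on $F_+$ and weight $0$ on $F_-$. The \emph{area} of a piece $Q$ is the sum of the weights of its corners, minus $2\chi(Q)$.

\begin{lemma}\label{lem:area}
Let $\Sigma$ be minimal, with at least one saddle or puncture. The areas of its pieces add up to $-2\chi(\Sigma\setminus L)$. Every piece has nonnegative area, except possibly, in case (B), a disk bounded by a trivial curve on $F_-$.
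\end{lemma}

\begin{proof}
Collapsing the saddles turns the union of the curves into a graph of Euler characteristic $-s$. Hence $\chi(\Sigma)=\sum\chi(Q)-s$. Each saddle and each puncture carries total weight $2$, and the formula follows.

Only a disk can have negative area. In case (A), a disk piece has at least four corners, by Lemma~\ref{lem:trivial}(i) if its boundary is trivial and by hypothesis otherwise. In case (B), the regions are disks, so every curve has at least two corners by Lemma~\ref{lem:trivial}(i). This deals with disks bounded by curves on $F_+$. A curve on $F_-$ that bounds a disk piece is trivial, since $r_-=\infty$.
\end{proof}

An unpunctured surface without saddles misses $P$, and we regard it as lying in $E$.

\begin{lemma}\label{lem:irreducible}
Suppose that $E$ is irreducible and $\pa Y$ is incompressible in $E$. Then $X$ is irreducible and $\pa Y$ is incompressible in $X$. In case (B), every closed orientable incompressible surface in $M$ is also incompressible in $X$.
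\end{lemma}

\begin{proof}
A minimal sphere cannot lie in $E$, so it has a saddle. By Lemmas~\ref{lem:trivial} and~\ref{lem:area}, its Euler characteristic is at most $0$, which is absurd. So $X$ is irreducible, and the same argument then excludes a minimal disk.

In case (B), an incompressible surface in $M$ is incompressible in $E$, which is $M$ with 1-handles attached. Cut $Y$ along the surface and apply the first statement to the component containing $F$.
\end{proof}

In case (B), we write $F'$ for a parallel copy of $F_-$ in the interior of $M$. If $E$ is simple, then $F'$ is incompressible in $X$ by Lemma~\ref{lem:irreducible}.

\begin{lemma}\label{lem:reduction}
Suppose that $E$ is simple and $L$ is prime. Then a minimal torus or annulus $\Sigma$ is a woven torus in case (A), and a chained surface in case (B).
\end{lemma}

\begin{proof}
Since $E$ is simple, $\Sigma$ has a saddle. It has no trivial curves by Lemma~\ref{lem:trivial}, so all of its pieces have area $0$ by Lemma~\ref{lem:area}.

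In case (A), every piece with a corner is therefore a compressing disk with four corners. These pieces and the saddles form a closed surface, which must be all of $\Sigma$.

In case (B), every curve on $F_+$ bounds a disk piece with two corners, and the other pieces are annuli. Suppose one of them is parallel to an annulus $A\subset F_-\setminus L$. Passing to an innermost one, we may assume that the interior of the product region misses $\Sigma$. By (F3), there is a corner of $\pa A$ from which we enter $A$ on moving toward the strand. This traces an arc $\tau\subset A$ that ends at another corner. The disk $\tau\times I$ in the product region contradicts Lemma~\ref{lem:move}.
\end{proof}

\section{Woven tori}\label{sec:woven}

In this section we assume case (A). The checkerboard surfaces $B$ and $W$ intersect in the axes, and cutting $X$ along $B\cup W$ gives a copy of $M$. On each of $F_+$ and $F_-$, the copies of the axes are the edges of a copy of $P$, in which each vertex has been replaced by a quadrilateral lying in $\pa N(L)$. See~\cite[Proposition~3.1]{HP}; the construction takes place near $F$ and uses no hypothesis on $Y$. An unpunctured surface in standard position is cut by $B\cup W$ into copies of its pieces, with each corner becoming an intersection with the corresponding edge.

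\begin{lemma}\label{lem:links}
The regions and the components of $M$ are $\pi_1$-injective in $X$. In the universal cover of a component of $M$, no two lifted regions share more than one edge.
\end{lemma}

\begin{proof}
The regions are $\pi_1$-injective in $M$ by (F1), the assumption on $r_\pm$, and the Loop Theorem.

Suppose that $Z$ is made from one or two copies of $M$ by identifying the white regions in pairs, edges to edges. The black regions fit together to form a surface in $\pa Z$, and we claim that it is $\pi_1$-injective. If not, take a compressing disk $D$ whose boundary crosses as few edges as possible, and remove its circles of intersection with the white regions. An outermost arc of intersection would cut off a disk in $M$ whose boundary crosses $P$ twice. Since $r_\pm\ge4$ and $P$ is obviously prime, the black arc of that boundary would be parallel into an edge, and we could simplify $\pa D$. So $D$ lies in $M$ and compresses a black region, which is impossible. This proves the claim.

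First take $Z$ to be $X$ cut along $B$. The claim shows that the frontier of $N(B)$ is $\pi_1$-injective to both sides, so $Z$ is $\pi_1$-injective in $X$. Also $M$ is $\pi_1$-injective in $Z$, since the white regions are $\pi_1$-injective in $M$. This gives the first statement.

Now take $Z$ to be the double of $M$ along its white regions. Suppose two lifted regions share two edges. A loop crossing just these edges bounds a singular disk in the universal cover. Project this disk to $M$ and double it. We obtain a singular disk in $Z$ bounded by the double of a black arc. That arc joins different edges in the universal cover of its region, so its double is homotopically nontrivial in the doubled black surface. This contradicts the claim.
\end{proof}

Lift the decomposition to the universal cover $\widetilde X$, and let $\mathcal C$ be the dual square complex. It has a vertex for each lifted component of $M$, an edge for each lifted region, and a square for each lifted axis. It is simply connected, since a null-homotopy in $\widetilde X$ can be made transverse to the decomposition. The link of a vertex is the dual graph of the lift of $P$ to the universal cover of a component of $M$. This graph is bipartite, and it has no double edges by Lemma~\ref{lem:links}.

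A simply connected square complex whose links have no cycles of length less than four is CAT(0) \cite[II.5.4--5.6]{BH}, so $\mathcal C$ is CAT(0). We use two further facts. A local isometry from the Euclidean plane to a CAT(0) space is an isometric embedding \cite[II.4.14]{BH}; its image is called a \emph{flat}. Two flats at bounded distance from each other span a product $\mathbb R^2\times[0,d]$ \cite[II.2.12]{BH}, so in the 2-dimensional complex $\mathcal C$ they are equal.

Let $T$ be a woven torus or a component of $\pa N(L)$. Then $B\cup W$ cuts $T$ into quadrilaterals, four at each vertex. The dual square grid on the universal cover of $T$ maps equivariantly to $\mathcal C$, and each quadrilateral determines a closed path of length four in a link.

This path does not backtrack. For a woven torus, a backtracking path would be contractible in the link. Since lifted regions are simply connected, the boundary of the piece would then be trivial. For $\pa N(L)$, backtracking would give a lifted region, and hence a region, that is a monogon, contrary to obvious primeness.

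So the path is an embedded 4-cycle, and it has no chords because the link is bipartite. Thus the map of the grid is a local isometry, and it embeds the grid as a flat on which $\pi_1(T)$ acts by translations. In particular, $T$ is $\pi_1$-injective.

\begin{lemma}\label{lem:flats}
The following hold in case (A).
\begin{enumerate}[label=(\roman*)]
\item Every woven torus is essential.
\item The two ends of a lifted axis lie on different components of $\pa\widetilde X$.
\item If $X$ is Seifert fibered, then some component of $P$ is a closed chain of bigons.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have seen that a woven torus $T$ is incompressible. If it were parallel into $\pa Y$, then $\pi_1(T)$ would fix a vertex of $\mathcal C$. It would then fix the nearest point of its flat, which is impossible. If $T$ were parallel into $\pa N(L)$, the two tori would give flats at bounded distance, and these would be equal. A piece of $T$ would then determine the same 4-cycle as a quadrilateral of $\pa N(L)$. Since lifted regions are simply connected, the boundary of that piece would be trivial, a contradiction.

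(ii) Otherwise two squares of the grid on a boundary plane would have the same image in $\mathcal C$.

(iii) Since $\pa N(L)$ is $\pi_1$-injective, a regular fiber generates an infinite cyclic normal subgroup of $\pi_1(X)$, which preserves every boundary plane. Take a lifted axis, with ends on planes $\Pi\ne\Pi'$. The flats of $\Pi$ and $\Pi'$ both contain the dual square. Their intersection is a convex subcomplex of a square grid, and so is a product of intervals. It is invariant under a nonzero translation, so it contains a bi-infinite row of squares.

Consecutive squares of this row correspond to two axes on the boundary of a lifted region. These axes are joined by one side of the region in $\Pi$ and by another side in $\Pi'$. The lifted region is simply connected, so it is a bigon. Successive bigons are opposite each other at their common crossing. Hence the row projects to a closed chain of bigons.
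\end{proof}

\section{Eliminating essential annuli}\label{sec:annuli}

We return to both cases, and deal with disks and annuli that meet $\pa N(L)$.

\begin{lemma}\label{lem:annuli}
Suppose that $E$ is simple, and that $X$ contains no essential torus and no essential annulus with boundary on $\pa Y$. Then $L$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose not. We first show that $X$ is Seifert fibered. By Lemma~\ref{lem:irreducible}, $X$ is irreducible and $\pa Y$ is incompressible. If $\pa N(L)$ is compressible, then $X$ is a solid torus. Otherwise Thurston's theorem gives an essential annulus $A$ meeting a component $T$ of $\pa N(L)$.

Suppose the other end of $A$ lies on $\pa Y$. The frontier of $N(A\cup T)$ is an incompressible annulus with boundary on $\pa Y$, so it is boundary-parallel, necessarily on the side away from $T$. This makes that component of $\pa Y$ a torus. So in every case $A$ meets only tori. A compact, connected, orientable, irreducible, atoroidal manifold with such an essential annulus is Seifert fibered \cite[Lemma~1.16]{hatcher}.

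Suppose that $\pa Y\neq\emptyset$. Then the base orbifold has at least two boundary circles. It has no essential arc with both ends on a circle coming from $\pa Y$, since such an arc would give an essential annulus. So the base is an annulus without cone points, and $X=T^2\times I$. The product of a meridian with $I$ then extends to a once-punctured disk in $Y$, contradicting (F2).

So $Y$ is closed. In case (B), the surface $F'$ is closed and incompressible in a Seifert fibered space with boundary, so it is a torus. This contradicts the simplicity of $E$.

In case (A), Lemma~\ref{lem:flats}(iii) gives a component $P_0$ of $P$ that is a closed chain of bigons. A neighborhood of $P_0$ and its bigons is an annulus $A_0$, which is essential in $F$ by (F1). The torus $\pa N(A_0)$ must compress in $E$. It does so to the outside, because $P_0$ meets every meridian disk of $N(A_0)$. Since $E$ is irreducible, the outside is a solid torus $V\subset E$.

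It follows that $P=P_0$ and that $F$ is connected. The surface $F\cap V$ has two boundary circles and no disk components, and it is $\pi_1$-injective in $V$ by Lemma~\ref{lem:links}. So it is a boundary-parallel annulus. Then $F$ bounds a solid torus $A_0\times I$ on one side. A meridian of this solid torus crosses $P$ only twice, contradicting $r_\pm\ge4$.
\end{proof}

\section{Primeness of alternating links on $F$}\label{sec:prime}

In case (B), an obviously prime projection can represent a composite link. We show that sleeves are the only cause. For case (A), compare~\cite{howiethesis,PT}.

\begin{lemma}\label{lem:prime}
Suppose that $E$ is simple. In case (A), $L$ is prime. In case (B), $L$ is prime if there is no sleeve.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:irreducible}, $X$ is irreducible. Let $\Sigma$ be a minimal twice-punctured sphere. Its total area is $0$. In case (A), all areas are nonnegative, and a piece with a puncture has positive area because disk pieces have at least four corners. This is a contradiction.

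Now assume case (B). There is a trivial curve on $F_-$. Otherwise all areas would be nonnegative, and the piece on the negative side of a puncture would have positive area. Let $\alpha$ be an innermost trivial curve on $F_-$, bounding the disk $\Delta$. By Lemma~\ref{lem:trivial}, $\alpha$ has at least four corners, none of them inward. By (F3), no two of its saddle corners are consecutive. So $\alpha$ has exactly four corners, with the two punctures alternating with two outward saddle corners. Since $\alpha$ contains both punctures, it is the only innermost trivial curve on $F_-$. The other trivial curves on $F_-$ are therefore nested around it.

We claim that there are no others. Suppose $\beta$ is the next one. Let $\Omega$ be the annulus between $\alpha$ and $\beta$, whose interior misses $\Sigma$. The curve $\beta$ has at least four corners, which are alternately inward and outward. From an inward corner, trace an arc $\tau\subset\Omega$ toward the understrand until it meets $\Sigma$. This arc cannot end on $\beta$, for it would cut a disk from $\Omega$ and contradict Lemma~\ref{lem:move}. So it ends at a corner of $\alpha$. That corner is outward, so $\tau$ has crossed the understrand. Thus the two corners belong to one saddle, the lowest in its bubble.

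Hence $\beta$ has exactly four corners, and it shares two saddles $\sigma_1,\sigma_2$ with $\alpha$. The two arcs $\tau$ cut $\Omega$ into two disks. Let $\Omega_1$ be one of them. Between $\sigma_1$ and $\sigma_2$, its boundary passes one puncture on $\alpha$ and one outward corner on $\beta$. The latter belongs to a saddle $\sigma$. This saddle is the highest in its bubble, because $\Omega_1$ covers the part of the lower hemisphere between that corner and the equator.

We transfer $\Omega_1$ to $F_+$, leaving it unchanged outside the bubbles. At $\sigma_1$ and $\sigma_2$, use the part of the upper hemisphere below the corner of the saddle. At $\sigma$, use half of the strip between its two upper corners, ending at an arc $\tau'$ across the overstrand. Bubbles in the interior of $\Omega_1$ contain no saddles, and there we use the whole upper hemisphere. The result is a disk in $F_+$ whose interior misses $\Sigma$, bounded by $\tau'$ and an arc of a curve. This contradicts Lemma~\ref{lem:move} and proves the claim.

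The piece adjacent to $\alpha$ has two punctures, so its area is nonnegative. Therefore every piece has area $0$. In particular, the piece on the positive side of each puncture is a disk with two corners. Its boundary is nontrivial by Lemma~\ref{lem:trivial}(i), and so is a short curve. This curve contains both arcs of $\alpha$ that leave the puncture. Hence these two arcs end on the same saddle.

So the two saddle corners of $\alpha$ belong to one saddle, at a crossing $c$. Add to the projection of $\Delta$ a band along the overstrand at $c$. We get an annulus bounded by the two short curves, and the understrand at $c$ runs straight across it. Finally, $\Delta$ contains a crossing by Lemma~\ref{lem:trivial}(i). So the annulus is a sleeve.
\end{proof}

\begin{lemma}\label{lem:sleeve}
In case (B), if $E$ is simple and there is a sleeve $A$, then $L$ is not prime.
\end{lemma}

\begin{proof}
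Let $\lambda$ be the arc in the definition of a sleeve, and let $c$ be its crossing. Since $M$ is irreducible, $A$ and two disjoint compressing disks bound a ball in $M$. Thicken this ball slightly through $A$, and push $\lambda$ out of it to the negative side. We obtain a ball $V$ with twice-punctured boundary. Closing up $L\cap V$ along an arc of $\pa V$ gives a link in $S^3$. This link has an alternating diagram $Q$, obtained by capping off $A$ with two disks that each contain one arc.

The crossing $c$ is not nugatory in $Q$. To see this, remove from the sphere a neighborhood of $\lambda$ and the two capping arcs. What remains may be viewed as a disk in $A$ that contains the other crossings and whose boundary crosses $P$ four times. If $c$ were nugatory, an arc disjoint from $P$ would split this into two disks whose boundaries each cross $P$ twice. By obvious primeness, $A$ would then contain no crossing other than $c$.

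A knot with an alternating diagram that has a non-nugatory crossing is nontrivial~\cite{murasugi}. So $L\cap V$ is not a single unknotted arc. The other side of $\pa V$ contains $F'$, which is incompressible in $X$, so it is not a ball meeting $L$ in an unknotted arc either.
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

Recall that a compressible torus in an irreducible manifold bounds a solid torus or lies in a ball.

\begin{lemma}\label{lem:simple}
If $L$ is hyperbolic, then $E$ is simple.
\end{lemma}

\begin{proof}
Every component of $N(P)$ contains a component of $L$. So if a surface in $E$ cuts off a submanifold of $Y$ that misses $L$, then that submanifold lies in $E$. It follows that $E$ is irreducible and $\pa Y$ is incompressible in $E$. An incompressible annulus in $E$ with boundary on $\pa Y$ has boundary essential in $\pa Y$. It is therefore incompressible in $X$, hence boundary-parallel in $X$, and hence boundary-parallel in $E$.

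Let $T$ be an incompressible torus in $E$ that is not parallel into $\pa Y$. By the same remark, $T$ either lies in a ball in $X$ or bounds a regular neighborhood $V$ of a component $K$ of $L$. Isotope $T$ in $E$ to meet the regions minimally. Then either $T$ lies in $M$, or it contains a curve that is essential in a region.

In case (A), Lemma~\ref{lem:links} shows that $\pi_1(T)$ has nontrivial image in $\pi_1(X)$, so $T$ does not lie in a ball. If $T=\pa V$, then an axis at a crossing of $K$ lies in $V$, and so is homotopic into $\pa N(K)$. This contradicts Lemma~\ref{lem:flats}(ii).

In case (B), $T$ lies in $M$, so it is incompressible in $X$ by Lemma~\ref{lem:irreducible}. If $T=\pa V$, then $V$ contains $F$ and hence $B$. The core of $V$ is then null-homologous in $V$ modulo $2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If $L$ is hyperbolic, then $E$ is simple by Lemma~\ref{lem:simple}, and there is no woven torus by Lemma~\ref{lem:flats}(i). Conversely, suppose that $E$ is simple and there is no woven torus. Then $X$ is irreducible and $L$ is prime, by Lemmas~\ref{lem:irreducible} and~\ref{lem:prime}. Lemmas~\ref{lem:reduction} and~\ref{lem:annuli} now show that $L$ is hyperbolic.
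\end{proof}

For the rest of this section we assume case (B). In a chained surface, the saddles and the disk pieces are joined end to end in closed cycles. We call the annuli so formed \emph{chains}.

\begin{lemma}\label{lem:chained}
If $L$ is hyperbolic, every chained surface $\Sigma$ is parallel to a component of $\pa N(L)$.
\end{lemma}

\begin{proof}
The surface $F'$ is incompressible in $X$, by Lemmas~\ref{lem:simple} and~\ref{lem:irreducible}. It cuts $\Sigma$ into chains and annular pieces, along curves that are essential in $F'$ and hence in $X$. So $\Sigma$ does not lie in a ball, and $\Sigma$ is incompressible if it is an annulus.

Suppose $\Sigma$ is not parallel into $\pa N(L)$. Then it cuts off a submanifold $V$ that misses $L$ and is either a solid torus or a product region between $\Sigma$ and $\pa Y$. The surface $F'\cap V$ is nonempty and $\pi_1$-injective in $V$, and it has no disk components. So it consists of annuli that are parallel into $\Sigma$. Let $U$ be an outermost product region, lying between annuli $A'\subset F'$ and $A\subset\Sigma$.

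If $A$ comes from an annular piece, then that piece is parallel to an annulus of $F_-$. This annulus lies in $V$ and so misses $L$, contrary to Definition~\ref{def:chain}.

So $A$ is a chain. The surface $B$ meets each saddle and each disk of the chain in one arc, so $B\cap A$ is a single core curve of $A$. Also $B$ misses $A'$, and $\pa B$ misses $U$. Hence this core curve is the whole boundary of $B\cap U$. But it is nonzero in $H_1(U;\mathbb Z/2)$, a contradiction.
\end{proof}

We now turn to the graph $G$. Since the regions are disks, a short curve crosses two different edges, and these border the same black region and the same white region. Conversely, two such edges $e,e'$ determine a simple closed curve $\gamma(e,e')$, which is essential in $F$ by obvious primeness. The curve $\gamma(e,e'')$ is homotopic to a product of $\gamma(e,e')$ and $\gamma(e',e'')$. By Dehn's Lemma, the relation in Definition~\ref{def:chain}(ii) is therefore transitive. Note also that each edge of $P$ is an understrand at exactly one of its ends, so the edges of $P$ are the half-edges of $G$.

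\begin{lemma}\label{lem:forest}
If $G$ is a forest, there is no chained surface. If $G$ is not a forest and the negative side of $F$ is a collar of a component of $\pa Y$, then $L$ is not hyperbolic.
\end{lemma}

\begin{proof}
A chain determines a closed walk in $G$, whose edges are given by the saddles and whose vertices are given by the disks. Each disk crosses two different edges of $P$, so the walk never backtracks. This proves the first statement.

Now take an embedded cycle in $G$, of length $m$. At its $j$th vertex it uses two half-edges, which determine a short curve $\gamma_j$. Draw these curves with minimal intersection, so that any two meet at most once in a black region and at most once in a white region.

We claim that the curves are disjoint. If $\gamma_j$ meets $\gamma_l$, then their compressing disks meet in an arc, which runs from the black intersection point to the white one. Half of one disk and half of the other form a singular disk whose boundary crosses one edge met by $\gamma_j$ and one edge met by $\gamma_l$. By Dehn's Lemma these two edges are equivalent. This is impossible, since the cycle is embedded.

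So the curves $\gamma_j$ bound disjoint disks in $M$. Join these disks by one saddle at each of the $m$ crossings of the cycle, and extend the resulting curves on $F_-$ through the collar to $\pa Y$. We obtain an annulus or M\"obius band in $X$, with boundary on $\pa Y$, that meets some axis exactly once.

A hyperbolic $X$ contains no properly embedded M\"obius band. Any annulus in it with boundary on $\pa Y$ is either boundary-parallel or compresses to boundary-parallel disks, and so meets every axis an even number of times. Hence $L$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:handlebody}]
A hyperbolic link is prime, so the three conditions are necessary by Lemmas~\ref{lem:simple}, \ref{lem:sleeve} and~\ref{lem:chained}. Conversely, suppose they hold. Then $X$ is irreducible and $L$ is prime, by Lemmas~\ref{lem:irreducible} and~\ref{lem:prime}. No chained surface is essential, so $L$ is hyperbolic by Lemmas~\ref{lem:reduction} and~\ref{lem:annuli}. The statements about $G$ follow from Lemma~\ref{lem:forest}. In the corollary, $M$ consists of a handlebody and a collar of $\pa Y$, so $E$ is simple.
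\end{proof}

\section{Alternating knots on Heegaard surfaces in $S^3$}\label{sec:examples}

For links, woven tori are easy to find.

\begin{example}
On a Heegaard torus, take four parallel curves that compress to the positive side and four that compress to the negative side, and weave them into an alternating grid. Put a saddle at each of the eight crossings where the first family is on top, and join the saddles diagonally across the regions. We get four curves on $F_+$ parallel to the first family and four on $F_-$ parallel to the second, each with four corners. Capping them off with disks gives a woven torus.
\end{example}

A torus in $S^3$ separates, so for a knot each bubble must contain an even number of saddles. We arrange this by gluing two checkerboard decompositions along a cusp. We then recover the projection surface from the two spanning surfaces, following Howie~\cite{howie}.

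\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $P_1$ be a reduced alternating diagram of $K_1$ on $S^2$. No two of its regions share more than one edge, since $K_1$ is prime~\cite{menasco}. Its checkerboard surfaces cut the exterior $X_1$ of $K_1$ into two balls $M_1^\pm$.

\emph{The pattern.} On the Heegaard torus of $S^2\times S^1$, draw an alternating grid of $2n$ meridians and six longitudes. Let $C$ be one of the longitudes. The other components are connected to each other by crossings not on $C$. Replacing a crossing between two different components by a twist of two crossings merges them and keeps the projection alternating. Repeat this until the components other than $C$ form a single knot $K$. Call the resulting projection $P_2$.

In the universal cover of either solid torus, the dual graph of the grid is a square grid on a cylinder of circumference six. Each replacement adds vertices of valence two, joined to opposite corners of quadrilaterals. This creates no double edge, and no cycle around the cylinder of length less than six. So $P_2$ is obviously prime and fully alternating, with $r_\pm\ge6$. By Theorem~\ref{thm:four}, the exterior $X_2$ of $C\cup K$ is hyperbolic. Its checkerboard surfaces cut it into solid tori $M_2^\pm$. Each region of $P_2$ has at most one edge on $C$.

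\emph{The gluing.} Both $K_1$ and $C$ have $n$ overpasses and $n$ underpasses, so the checkerboard surfaces draw the same pattern on $\pa N(K_1)$ and on $\pa N(C)$. It is the integer grid on
\[
\mathbb R^2/\langle(1,1),(2n,0)\rangle,
\]
with meridian $(1,1)$, and with squares lying alternately on the positive and negative sides. A vertex of the grid is the upper end of an axis exactly when the diagonal meridian through it runs through a positive square.

Glue $X_1$ to $X_2$ by identifying these two patterns, preserving meridians and signs. The exterior of $C$ in $S^2\times S^1$ is a solid torus in which the meridian of $C$ bounds a disk. So the glued manifold is the exterior of a knot $K\subset N(K_1)\subset S^3$. The gluing torus is essential, because $K_1$ is nontrivial and $X_2$ is hyperbolic. Thus $K$ is a satellite with companion $K_1$.

\emph{The projection.} After renaming colors if necessary, the checkerboard surfaces glue up to spanning surfaces $B$ and $W$ for $K$. They cut its exterior into
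\[
M^\pm=M_1^\pm\cup M_2^\pm.
\]
Each of these is a ball and a solid torus glued along $n$ disks, and so is a handlebody of genus $n$.

Each component of $B\cap W$ is either an axis at a self-crossing of $K$ in $P_2$, or an axis of $P_1$ extended at both ends by axes running from $C$ to $K$. In the second case, the upper end on $C$ leads to a lower end on $K$, and the lower end on $C$ leads to an upper end on $K$. So every arc of $B\cap W$ has one upper and one lower end on $K$. That is, of the four quadrants around the arc, the two positive ones are joined beyond one end and the two negative ones beyond the other.

A neighborhood of the arc is therefore a standard bubble, whose boundary meets $B\cup W$ in a single circle. Replace the part of $B\cup W$ in each bubble by a disk. This gives an embedded closed surface $F$ with sides $M^+$ and $M^-$, so $F$ is a Heegaard surface of genus $n$. The knot $K$ has a projection $P$ to $F$ with checkerboard surfaces $B$ and $W$. Its crossings alternate, since upper and lower ends alternate along $K$. Each region of $P$ is either a region of $P_2$, or a region of $P_1$ with disks attached along disjoint boundary arcs. So $P$ is fully alternating.

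\emph{Curves crossing $P$ twice.} The universal cover of $M^\pm$ is a tree of copies of $M_1^\pm$ and of the universal cover of $M_2^\pm$, glued along quadrilaterals. Its dual graph is the union of their dual graphs, glued along 4-cycles. Given a black vertex and a white vertex, the copies containing both form a subtree, and each of these copies has at most one edge joining the two. Adjacent copies in the subtree share a 4-cycle containing both vertices, and so they share that edge. Hence the dual graph has no double edges.

A simple closed curve that crosses $P$ twice and bounds a disk in $M^\pm$ or in $F$ lifts to a closed curve, so it crosses the same edge twice. Since the regions are disks, it bounds a disk in $F$ containing no crossing. Thus $P$ is obviously prime and $r_\pm\ge4$. Equality holds, because the gluing quadrilaterals are nonseparating disks in $M^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
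Give a Heegaard torus $F$ coordinates $(\theta,t)\in(\mathbb R/\mathbb Z)^2$, so that the $\theta$-circles compress to the positive side and the $t$-circles to the negative side. In a thin annulus around a $t$-circle, draw the two-crossing diagram of the Whitehead pattern. It consists of two parallel strands $u$ and $v$, closed up by a clasp, and it represents the unknot. Choose the clasp so that the strand $u$, with the larger value of $\theta$, leaves it from an undercrossing.

Away from the clasp, let $u$ make one turn in the positive $\theta$-direction, passing over $v$. Then let $v$ make one turn in the negative $\theta$-direction, passing over $u$. Do this $N\ge2$ times in all. The crossings of the resulting projection $P$ alternate. Each turn can be shrunk across a disk on the positive side. So the knot is unchanged, even within the solid torus $H$ formed by the positive side and a collar of $F$.

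In the universal cover of $F$, the lifts of $u$ and $v$ form a square grid away from the clasp. At each lift of the clasp there is a bigon, with a triangle on one side and a pentagon on the other. A hexagon separates these from the next lift in the $\theta$-direction. No two regions share more than one edge. Hence $P$ is fully alternating and obviously prime.

Clearly $r_+=2$. A curve that compresses to the negative side contains an arc that runs across the annulus where the turns were made. If $\theta$ changes by $x$ along this arc, then the arc crosses $u$ at least $|x-N|-1$ times and $v$ at least $|x+N|-1$ times. So $r_-\ge2N-2$, which is at least $k$ for large $N$.

Finally, the exterior of the knot in $H$ is the exterior of the Whitehead link, which is hyperbolic. By Corollary~\ref{cor:handlebody}, there is no sleeve and $G$ is a forest. Both properties depend only on $P$ and the positive side of $F$, so they hold in $S^3$ as well.
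\end{proof}

\end{document}
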